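# The $\mathcal{ADE}_7$-type invariants of all simple affine algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction: the generic part of the WZW classification

The characters of the affine algebra $X_r^{(1)}$ at level $k$ transform under $SL_2(\mathbb Z)$ by unitary matrices $S$ and $T$. A *physical invariant* is a matrix $M$ of non-negative integers which commutes with $S$ and $T$ and has $M_{00}=1$. Torus partition functions of conformal field theories with this symmetry are given by such matrices. Weights $\lambda,\mu$ are *coupled* if $M_{\lambda\mu}\ne0$. We call $M$ of *$\mathcal{ADE}_7$-type* if the vacuum $0$ is coupled, on either side, only to simple currents. It is an *automorphism invariant* if $0$ is coupled only to itself.

Gannon [6] found all $\mathcal{ADE}_7$-type invariants of $A_r^{(1)}$, extending the $A_1^{(1)}$ classification [1]. The automorphism invariants of every simple algebra are in [10], and all physical invariants of the orthogonal algebras at levels $\le3$ are in [7]. An extension of [6] to the other algebras was announced in [7,8], but we have found neither its list nor its proof in print. Later work [2,3,9] concerns module categories. It does not classify physical invariants, since these need not come from module categories.

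We give the complete list for every simple algebra, at every rank and level. We also weaken the hypothesis, in type $A$ as well: it is enough that the *index* $\sum_\mu M_{0\mu}S_{\mu0}/S_{00}$ be rational. In particular the vacuum row alone decides whether $M$ is on the list.

The level 8 family below is due to Verstegen [17], and Font [5] constructed exceptional invariants from fixed points. We claim no novelty for individual matrices; our claim is that the list is complete. The use of q-dimensions, and of $T$ to separate fusion products, comes from [6,10] (see also [2]). Here a positive quadratic form replaces the fusion-generators of [6], and the argument reduces to the behaviour of a single weight.

Section 2 states the results and section 3 gives the general lemmas. Section 4 divides the proof into cases. Sections 5 and 6 treat the generic levels, and section 7 the rest.

## 2. The list of invariants

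Write $X_{r,k}$ for $X_r^{(1)}$ at level $k$, and put $\kappa=k+h^\vee$. Weights in $P_+$ are written $\lambda=\sum\lambda_i\omega_i$ in Bourbaki's numbering, with extended label $\lambda_0$. The highest root is $\theta$. Put
$$\mathcal D(\lambda)=S_{\lambda0}/S_{00},\qquad c(\lambda)=(\lambda|\lambda+2\rho)/2 .$$
The *twist* of $\lambda$ is $e^{2\pi ic(\lambda)/\kappa}$. Coupled weights have equal twists.

Let $\mathcal S$ be the symmetry group of the extended Dynkin diagram. Its elements fixing node 0 are the *conjugations*, and $Z\subset\mathcal S$ is the group of simple currents. For $J\subset Z$, let $P(J)$ be the set of weights of trivial $J$-charge. Thus $P(Z)$ consists of the weights in the root lattice.

We write $so(N)$ for $B_r$, $D_r$ and $C_2=B_2$. Its vector representation is $V$, and $v\in Z$ is defined by $v0=kV$. The conjugation $C$ exchanges the spinor nodes, and is trivial for odd $N$. For $D_r$ we have $Z=\{1,v,s,s'\}$ with $s0=k\omega_r$.

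**Theorem 2.1.** *Let $X_r$ be simple and not of type $A$, and exclude $B_{r,2}$ $(r\ge3)$ and $D_{r,2}$. The $\mathcal{ADE}_7$-type invariants of $X_{r,k}$ other than automorphism invariants are exactly the matrices $\pi M\pi'$, where $\pi,\pi'$ are conjugations and $M$ is one of:*

- *the standard invariants $I[J]$, $I[s]I[s']$ and $I'[v]$;*
- *for $D_{r,4}$ with $r$ even, $\frac12(1+\pi'')I[Z]$, where $\pi''\neq1$ is a conjugation;*
- *for $so(N)$ at level 8, with $N=5$ or $N\ge7$, the matrix $\mathcal E[N]$;*
- *for $C_{8,2}$ and $C_{16,1}$, the rank-level duals of $\mathcal E[5]$ and of the $\mathcal E_7$ invariant of $A_{1,16}$;*
- *for $C_{4,4}$, the matrix $\mathcal E_C$;*
- *for $D_{8,4}$, the matrices $\mathcal E_s$, $\mathcal E_1$ and $\mathcal E_2$.*

**Theorem 2.2.** *Let $X_r$ be any simple algebra, and again exclude $B_{r,2}$ $(r\ge3)$ and $D_{r,2}$. A physical invariant of $X_{r,k}$ is of $\mathcal{ADE}_7$-type if and only if its index is rational.*

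Together with [6,7,10], these theorems determine all physical invariants of rational index for all simple algebras. We now define the matrices.

*Standard invariants.* Call $J\subset Z$ *isotropic* if $z0$ has twist 1 for all $z\in J$. Then put
$$I[J]_{\lambda\mu}=\#\{z\in J:\mu=z\lambda\}\quad\text{for }\lambda\in P(J),$$
with all other rows zero. The nontrivial isotropic groups are:

- $Z$ for $B_r$ if $2|k$, for $C_r$ if $4|rk$, for $E_6$ if $3|k$, and for $E_7$ if $4|k$;
- for $D_r$, the group $\langle v\rangle$ if $2|k$, the groups $\langle s\rangle,\langle s'\rangle$ if $8|rk$, and $Z$ if both hold.

The product $I[s]I[s']$ is taken for $D_r$ with $k$ odd and $8|r$. For $D_r$ with $k$ even and $rk\equiv4\pmod 8$, we obtain $I'[v]$ from $I[v]$ by replacing row $\lambda$ with row $s\lambda$ whenever $\lambda\notin P(Z)$. These are all well-known simple current invariants [13].

*Level 8.* Let $k=2l$ and $r=\lfloor N/2\rfloor$. Each $\langle v,C\rangle$-orbit of nonspinors contains exactly one weight with orthonormal coordinates $l\ge\lambda^1\ge\dots\ge\lambda^r\ge0$. We identify the orbit with this Young diagram.

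For $k=8$, take $J=Z$. If $\lambda\in P(J)$ has columns $n_1\ge\dots\ge n_4$, attach to it four numbers, split into two unordered pairs:
$$N-n_1-n_2,\ \ n_1-n_2\ \ \big|\ \ n_3-n_4,\ \ n_3+n_4 .\tag{2.1}$$
The order of the two pairs is ignored. The entry $\mathcal E[N]_{\lambda\mu}$ vanishes unless $\lambda,\mu\in P(J)$ have the same four numbers. It equals 1 if their splittings differ. If the splittings agree, it equals
$$2\ \text{ for } ab|ab;\qquad 1\ \text{ for } ab|ac,\ aa|ab,\ aa|aa;\qquad 0\ \text{ for } aa|bb,\ aa|bc,\ ab|cd,$$
where different letters denote different numbers.

*Sporadic invariants.* The matrices $\mathcal E_C$ and $\mathcal E_s$ have the form
$$I[\{1,z\}]-\sum_{(\lambda,\varphi)} u_\varphi u_\varphi^T,\qquad u_\varphi=e_\lambda+e_{z\lambda}-e_\varphi .$$
For $\mathcal E_C$, $z$ generates $Z$ and the pairs $(\lambda,\varphi)$ are
$$\begin{gathered}(2\omega_1,\,2\omega_4),\quad(\omega_1+\omega_3,\,2\omega_2+\omega_4),\quad(\omega_2+\omega_4,\,\omega_1+2\omega_2+\omega_3),\\(\omega_2,\,4\omega_2),\quad(2\omega_1+\omega_2,\,2\omega_1+2\omega_3),\quad(2\omega_1+2\omega_2,\,\omega_1+\omega_3+\omega_4).\end{gathered}\tag{2.2}$$
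For $\mathcal E_s$, $z=s$ and the pairs are
$$\begin{gathered}(2\omega_1,\,2\omega_4),\quad(\omega_1+\omega_3,\,\omega_2+\omega_6),\quad(\omega_2+\omega_4,\,\omega_1+\omega_7+\omega_8),\\(2\omega_7,\,\omega_3+\omega_5),\quad(\omega_2,\,2\omega_8),\quad(\omega_1+\omega_7,\,\omega_4+\omega_8),\end{gathered}\tag{2.3}$$
together with the $v$-images of the last two.

Finally, $\mathcal E_j$ $(j=1,2)$ is constant on $Z\times Z$-orbits and agrees with $I[Z]$ outside four blocks. On each of the first three pairs in (2.3) the block is $\left(\begin{smallmatrix}2-j&j\\ j&4-j\end{smallmatrix}\right)$. On $\omega_2,\ \omega_3+\omega_5,\ 2\omega_8,\ 2\omega_7$ it is
$$\begin{pmatrix}0&1&0&0\\1&1&1&1\\0&1&1&0\\0&1&0&1\end{pmatrix}\ (j=1),\qquad\begin{pmatrix}0&0&1&0\\0&2&0&2\\1&0&1&0\\0&2&0&0\end{pmatrix}\ (j=2).\tag{2.4}$$

*Remark 2.1.* The number of non-standard invariants in Theorem 2.1 is 15 for $D_{4,4}$, 11 for $D_{8,4}$, 9 for $D_{4,8}$, and 1 in every other case listed. There are none for $E_6$ or $E_7$.

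## 3. Coupled weights and twists

Let $M$ be of $\mathcal{ADE}_7$-type. By [6, Lemma 3.1 and (3.8c)] there are isotropic groups $J_L,J_R$ of the same order $m$ with the following properties. The vacuum column and row are the indicator functions of $J_L0$ and $J_R0$. The matrix $M$ is supported on $P(J_L)\times P(J_R)$ and is constant on $J_L\times J_R$-orbits. For $\lambda\in P(J_L)$,
$$\sum_{\text{orbits }J_R\mu}M_{\lambda\mu}\,\delta(\mu)=\mathcal D(\lambda),\qquad \delta(\mu)=\mathcal D(\mu)/|\mathrm{Stab}_{J_R}\mu| ,\tag{3.1}$$
and similarly for columns. A *fixed point* is a weight with nontrivial stabiliser.

The functions $\chi_\alpha(\lambda)=S_{\alpha\lambda}/S_{0\lambda}$ multiply by the fusion rules. We identify $f=\sum f_\alpha\chi_\alpha$ with its coefficient vector. A *twist component* of $f$ is the part of this sum with a given twist.

*Definition 3.1.* For $f$ supported on $P(J_L)$ and $g$ on $P(J_R)$, write $f\sim g$ if $f(\lambda)=g(\mu)$ whenever $M_{\lambda\mu}\ne0$. Let $F=\{f:f\sim f\}$. We often write $\alpha$ for $\chi_\alpha$.

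The relation $\sim$ respects sums, products and complex conjugation, and it implies $f(0)=g(0)$.

**Lemma 3.1.** (a) *If $f\sim g$, the same holds for each twist component.*

(b) *If $\lambda$ is not a fixed point, then $M_{\lambda\mu}^2\le|\mathrm{Stab}\,\mu|$. If $\lambda,\mu$ are coupled and neither is a fixed point, then $\lambda\sim\mu$.*

(c) *If $f\sim g$, then $Mg=I[J_L]f$ and $M^Tf=I[J_R]g$. So if $f,g$ have non-negative coefficients, the weights in $f$ couple only to the orbits of those in $g$.*

*Proof.* Give the pair $(\lambda,\mu)$ the mass $S_{0\lambda}M_{\lambda\mu}S_{0\mu}$. Since $SMS^\dagger=M$, the inner product of $\chi_\alpha(\lambda)$ with $\chi_\beta(\mu)$ is $M_{\alpha\beta}$. By (3.1), that of $\chi_\alpha(\lambda)$ with $\chi_\beta(\lambda)$ is $\#\{z\in J_L:z\alpha=\beta\}$, and likewise on the right. Hence
$$\|f(\lambda)-g(\mu)\|^2=f^\dagger I[J_L]f+g^\dagger I[J_R]g-2\,\mathrm{Re}\,f^\dagger Mg ,\tag{3.2}$$
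and this vanishes exactly when $f\sim g$. The form is non-negative and is a sum over twists, which gives (a). Part (b) is the Cauchy–Schwarz inequality and its case of equality. For (c), pair $f(\lambda)=g(\mu)$ with each $\chi_\alpha$. ∎

We use the following consequences of the Kac–Walton formula [12,18].

- If $\lambda+\mu\in P_+$, the fusion product of $\lambda$ and $\mu$ is their tensor product.
- The multiplicity of $\theta$ in $\mu\otimes\mu^*$ is one less than the number of nonzero labels $\mu_0,\dots,\mu_r$.
- In the simply-laced case, $\lambda\ne\nu$ occurs in $\theta\otimes\nu$ exactly when $\lambda-\nu$ is a root.
- For $C_r$ and $D_r$, multiplying by $V=\omega_1$ changes one orthonormal coordinate by $\pm1$, in every way that stays in $P_+$.

For $C_r$ and $D_r$ define $\theta'$ by $V\otimes V=0\oplus\theta\oplus\theta'$. Thus $\theta'=\omega_2$ and $\theta'=2\omega_1$ respectively. The values of $c$ on $\theta\otimes\theta$ are:

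| algebra | $0$ | $\theta$ | $\theta'$ | other constituents |
|---|---|---|---|---|
| $D_r$, $N=2r$ | $0$ | $N-2$ | $N$ | $2N-8,\ 2N-4,\ 2N-2$ |
| $C_r$ | $0$ | $r+1$ | $r$ | $2r+1,\ 2r+2,\ 2r+4$ |
| $E_6$ | $0$ | $12$ | | $18,\ 24,\ 26$ |
| $E_7$ | $0$ | $18$ | | $28,\ 36,\ 38$ |

The last entry in each row belongs to $2\theta$, which requires $k\ge4$. So for $k\ge3$, $\chi_\theta$ is a twist component of $\chi_\theta^2$. So is $\chi_{\theta'}$, except for $D_4$.

Call $\mu$ a *corner* if it has only one nonzero label and is not in $Z0$.

**Lemma 3.2.** *Suppose $\beta\sim\mu$, where $\mathcal D(\mu)>1$ and $\mu$ is not a corner. If $\chi_\theta$ is a twist component of $|\chi_\beta|^2$, then $\theta\in F$.*

*Proof.* By Lemma 3.1(a), $\chi_\theta\sim g$ for a twist component $g$ of $|\chi_\mu|^2$. This $g$ has non-negative coefficients and contains $\theta$. Since $g(0)=\mathcal D(\theta)$, we get $g=\chi_\theta$. ∎

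## 4. The proof of the theorems

*Proof of Theorem 2.2.* An $\mathcal{ADE}_7$-type invariant has index $m$. Conversely, $SM=MS$ shows that the index also equals $\sum M_{\lambda0}\mathcal D(\lambda)$. Each $\mathcal D(\mu)$ is the Perron–Frobenius eigenvalue of an integer matrix, so none of its Galois conjugates has larger modulus. If the index is rational, each $\mathcal D(\mu)$ occurring in either sum is therefore an integer.

The fields $\mathbb Q(\mathcal D(\mu))$ are determined in [11, §4], using [15]. Integer q-dimensions greater than 1 occur only for $B_{r,2}$, $D_{r,2}$, $A_{1,4}$, $A_{2,3}$, $A_{3,2}$ and $C_{2,2}$. In the last four cases the weights concerned have twist $\ne1$. The weights of q-dimension 1 form $Z0$, apart from one weight of $E_{8,2}$, whose twist is $-1$. ∎

For Theorem 2.1 we need rank-level duality [14,17]. Tildes denote the dual theory, which has the same $\kappa$. Write $\lambda^t$ for the transposed diagram and $|\lambda|$ for the number of boxes. In both dualities below,
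$$c(\lambda)+\tilde c(\lambda^t)=\kappa|\lambda|/2 .$$

The weights of $C_{r,k}$ are the diagrams in an $r\times k$ box, and $Z$ acts by complementation. The dual is $C_{k,r}$, with $C_1=A_1$, and $\tilde S_{\lambda^t\mu^t}=S_{\lambda\mu}$. So transposition is a bijection on invariants with $m=2$, and it exchanges $\theta$ and $\theta'$.

The dual of $so(N)$ at level $2l$ is $so(2l)$ at level $N$. The normalised sums over $\langle v,C\rangle$-orbits of nonspinors have the same $S$-matrix on both sides. Indeed, the entries are complementary minors of the orthogonal matrix obtained by normalising $\cos(2\pi yy'/\kappa)$, $0\le y,y'\le\kappa/2$.

Call a diagram *wide* if $\lambda^1=l$, and *tall* if it has $N/2$ rows. Put $\epsilon=1$ if it is wide but not tall, $\epsilon=-1$ if it is tall but not wide, and $\epsilon=0$ otherwise. Its orbit has $2^{1-\epsilon}$ elements, so the weights fixed by $v$ are those with $\epsilon=1$. Writing $\chi^+$ for the average over $C$, we get
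$$\chi^+_\mu(\lambda)=2^{\epsilon(\mu)}\tilde\chi^+_{\mu^t}(\lambda^t),\qquad\mathcal D(\mu)=2^{\epsilon(\mu)}\tilde{\mathcal D}(\mu^t).\tag{4.1}$$
For even $N$, $s$ acts by complementation in the $r\times l$ box, and $P(Z)$ consists of the diagrams with $|\lambda|$ even.

Put $[n]=\sin(\pi n/\kappa)/\sin(\pi/\kappa)$. At level 4 the dual algebra is $A_1\oplus A_1$. We label a diagram with columns $n_1\ge n_2$ by $(p,q)=(n_1+n_2+1,\ n_1-n_2+1)$. Then
$$\tilde{\mathcal D}=[p][q],\qquad \tilde c=(p^2+q^2-2)/4.\tag{4.2}$$

Now let $m>1$. For $D_{r,1}$ we have $P(J)=J0$, and there is nothing to prove. For $C_{2,2}$ the three orbits in $P(Z)$ have different twists, so $M=I[Z]$. Duality reduces $C_{r,1}$ to [1], and $C_{r,2}$ to $so(5)$. Three cases remain.

- **(A)** The algebra is $so(N)$, $k=2l\ge4$, and $J_L=J_R=\langle v\rangle$. Up to conjugations this includes $D_4$ with $m=2$.
- **(B)** $J_L=J_R=Z$, and the algebra is $C_r$ $(r,k\ge3)$, $D_r$ $(k\geq4)$, $E_6$ or $E_7$.
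- **(C)** The algebra is $D_r$ with $r\ge6$ even, $k\ge3$ and $m=2$, and $J_L,J_R$ are not both $\langle v\rangle$.

Section 5 shows that, with few exceptions, $V\sim zV$ for some $z\in Z$ in case (A), and $\theta\in F$ in case (B). Section 6 shows that these conditions force $M$ to be on the list. Section 7 handles the exceptions and deduces case (C) from case (B).

## 5. Q-dimension calculations

The Weyl product formula defines $\mathcal D$ on the real alcove. There it is $\mathcal S$-invariant, and $\log\mathcal D$ is concave. We quote from [10, §4]:

**(5.1)** For $D_r$ with $r\ge4$ and $k\ge3$, the least q-dimension greater than 1 is $\mathcal D(V)=1+[k-1]>2$. It is attained only on $\mathcal SV$.

**Lemma 5.1.** *Let $\lambda\ne\mu$ be dominant real weights such that $\lambda-\mu$ is a non-negative combination of positive roots. Then $\mathcal D(\lambda)/\mathcal D(\mu)$ is strictly increasing in $k\ge(\lambda|\theta)$.*

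*Proof.* Put $\gamma(u)=\pi u\cot\pi u$ and $G(x)=\sum_{\alpha>0}\gamma((x|\alpha)/\kappa)$. Then $\kappa\,\partial_\kappa\log(\mathcal D(\lambda)/\mathcal D(\mu))=G(\mu+\rho)-G(\lambda+\rho)$. Since $\gamma$ is even and strictly concave on $(-1,1)$, $G$ is Weyl-invariant and strictly concave. Finally, $\mu+\rho$ lies in the convex hull of the Weyl orbit of $\lambda+\rho$. ∎

**Proposition 5.2.** *In case (A), $V\sim zV$ for some $z\in Z$, unless $N$ is odd and $k=8$.*

*Proof.* Let $M_{V\mu}\ne0$, so that $\delta(\mu)\le\mathcal D(V)$. If $N$ is even and $\mu$ is not a fixed point, apply Lemma 3.1(b) and (5.1). Otherwise $\delta(\mu)=\tilde{\mathcal D}(\mu^t)$ by (4.1), and $\mu^t$ is not a simple current.

For $l\ge4$, (5.1) gives $\mu^t\in\tilde{\mathcal S}V$. Hence $\mu\in ZV$, except that for $l=4$ and $N$ odd, triality also allows the full $r\times4$ box.

For $l=3$ the dual is $A_{3,N}$, in which $V=\omega_2$. A weight with all labels $\le N-2$ lies in the convex hull of the $\tilde{\mathcal S}$-orbits of $2\omega_1$ and $2\omega_2$. Both have larger q-dimension than $\omega_2$: the first by the factor $[5]/[3]$, the second by concavity. So the only other candidate comes from $\omega_1$, whose q-dimension is smaller than $\mathcal D(V)$. Since $M_{V\mu}\le1$ by Lemma 3.1(b), it cannot satisfy (3.1).

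For $l=2$ we have $V=(2,2)$, and the twist gives $p^2+q^2\equiv8\pmod{2\kappa}$. If $N$ is odd and $\mu$ is not fixed, then $p=q$, so $p=2$. A fixed point has $q<p<\kappa-q$, so $[p][q]\le[2]^2$ forces $q=1$ and $p^2\equiv7\pmod{2\kappa}$. This is impossible for even $\kappa$. For odd $\kappa$ put $p'=\min(p,\kappa-p)$. From $2p'/\pi\le[p']<4$ we get $p'\le6$, which leaves $(p',\kappa)=(4,9)$ or $(6,29)$. In each case there is one candidate and $[p']\ne[2]^2$, so (3.1) fails again. ∎

We turn to case (B) for $C_r$ and $D_r$. Let $w$ be the width of the box, so $w=k$ for $C_r$ and $w=l$ for $D_r$. Each fixed point is self-complementary, or (for $D_r$) has $\epsilon=1$. Lemma 5.1 and self-duality at $w=r$ give:

**(5.2)** For $r,w\ge3$, the q-dimension of the two-box row minus that of the two-box column has the sign of $w-r$.

Let $f(r,w)=\mathcal D(\frac k2\omega_r)$. This is the q-dimension of the half box $((w/2)^r)$.

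**Lemma 5.3.** (a) *If $r$ or $w$ is even, a self-complementary diagram has $\delta\ge\frac12\min\{f(r,w),f(w,r)\}$.*

(b) *Let $r,w\ge4$. Then $f(r,w)\ge2\mathcal D(\theta)$, and for $D_r$ also $f(r,w)\ge2\mathcal D(\theta')$. Both inequalities are strict unless $r=w=4$.*

(c) *For $D_r$ with $r,l\ge4$, a diagram with $\epsilon=1$ has $\mathcal D\ge2\mathcal D(\theta)$, strictly if $l>4$. For $l=4$ we have $\mathcal D(4\omega_1)=2\mathcal D(\theta)$.*

*Proof.* (a) Put $\delta^*=\mathcal D/4$ for wide diagrams of $D_r$, and $\delta^*=\mathcal D/2$ otherwise. A self-complementary diagram of $D_r$ is wide or tall, but not both. Hence $\delta\ge\delta^*$, and $\delta^*$ is invariant under transposition by (4.1). So we may take $w$ even.

The real self-complementary diagrams form a simplex with vertices $\nu_i=(w^i,(w/2)^{r-2i},0^i)$, $0\le i\le r/2$. The wide ones form the face $i\ge1$. The $\nu_i^t$ lie on the segment from $\nu_0^t$ to the dual half box. Concavity on the dual side proves the bound for each $\delta^*(\nu_i)$. Concavity on the simplex, or on its wide face, then proves it in general.

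(b) Put $t_j=\sin(\pi j/2\kappa)$. For $w=4$, the product formula in the rank 4 dual gives
$$\frac{f(r,4)}{\mathcal D(\theta)}=\frac{\cos(\pi/\kappa)+\cos(2\pi/\kappa)}{32\,t_1t_3^2t_5t_6t_7t_9t_{10}}\quad(C_r),\qquad\frac{f(r,4)}{\mathcal D(\theta)}=\frac{\cos^3(\pi/\kappa)}{8\,t_4^2t_6^2t_{10}^2t_{12}t_{14}}\quad(D_r).$$
Both equal 2 at $r=4$, where $\kappa=9$ and $14$ respectively. Both increase with $\kappa$ from there on; in the first, note that $t_1t_{10}$ decreases. For $D_r$ with $w=4$, (5.2) gives $\mathcal D(\theta')\le\mathcal D(\theta)$. For $w>4$, concavity and symmetry give $f(r,w)\ge\mathcal D((2^r))$. Now apply Lemma 5.1, since $(2^r)$ dominates both two-box diagrams.

(c) These diagrams lie in the simplex with vertices $(l^i)$, $1\le i\le r-1$. We have $\mathcal D((l^i))=2\tilde{\mathcal D}((i^l))$, which is log-concave in $i$ and symmetric under $i\mapsto r-i$. So the minimum is $\mathcal D(l\omega_1)\ge\mathcal D(4\omega_1)$. At $l=4$, triality on the dual side gives $\mathcal D(4\omega_1)=2\mathcal D(\theta)$. Apply Lemma 5.1. ∎

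**Proposition 5.4.** *In case (B) we have $\theta\in F$ (for $C_r$, possibly after transposition), except for $C_{4,4}$, $D_{8,4}$ and $D_{r,8}$. For $D_{r,8}$ with $r\ge5$ we have $\theta'\in F$.*

*Proof.* By (3.1) and Lemmas 3.1(b) and 3.2, it suffices to show that every fixed point and corner either has $\delta>\mathcal D(\theta)$ or has a different twist from $\theta$. Where this fails we use $\theta'$ instead.

**The algebras $C_r$.** Corners need not be excluded. Suppose $\theta\sim\mu=k\omega_i$ with $0<i<r$. Then $V\otimes\mu$ has two constituents, so $\mu\otimes\mu$ contains $\theta'$. The proof of Lemma 3.2 gives $\theta'\in F$, and we transpose.

For the fixed points we may assume that $4\le k\le r$ or that $r=3$. In the first case, Lemma 5.3(a),(b) and (5.2) give $\delta>\mathcal D(\theta)$, except for $C_{4,4}$.

For $C_{3,4}$ the fixed points have $c=9,\ 21/2,\ 13$, none congruent to $c(\theta)=4$ modulo 8. For $C_{3,k}$ with $k\ge8$ they lie on the segment from $\frac k2\omega_3$ to $\frac k2(\omega_1+\omega_2)$. At the first endpoint, $\mathcal D/\mathcal D(\theta)$ exceeds 6 for $k=8$, hence for all $k\geq 8$ by concavity and Lemma 5.1. At the second it equals $\cos^2(\pi/\kappa)/(8t_1t_3^2t_4t_6t_7t_{10})>22$.

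**The algebras $D_r$.** Here $4|rl$, and all corners are fixed points. For $l\ge5$, Lemma 5.3 gives $\delta>\mathcal D(\theta)$ for all fixed points.

*Let $l=4$ and $r\ge5$.* Fixed points have $\delta\ge\mathcal D(\theta)>\mathcal D(\theta')$, so $\theta'\sim\mu$ with $\mu$ not fixed. If $\epsilon(\mu)=-1$, then Lemma 5.3(c) on the dual side gives $\mathcal D(\mu)>\tilde{\mathcal D}(\theta)=\mathcal D(\theta')$, which is false. So, replacing $\mu$ by $s\mu$ if necessary, $\mu$ is neither wide nor tall. Then $\mu^t$ is not a corner, and $\tilde\chi_\theta\sim\tilde\chi_{\mu^t}$ by (4.1). The proof of Lemma 3.2, read on the dual side, gives $\theta'=\tilde\chi_\theta\in F$.

*Let $l=3$.* For $r=4$ the fixed points have $c\equiv16,21$ or $24$ modulo 12, whereas $c(\theta)=6$. For $r\ge8$ we claim that all fixed points have $\delta>\mathcal D(\theta')$.

For self-complementary ones we use Lemma 5.3(a). We have $f(3,r)>3\tilde{\mathcal D}(\theta)=3\mathcal D(\theta')$, because the ratio $f(3,r)/\tilde{\mathcal D}(\theta)$ is about $3.39$ at $r=8$ and increases. By (4.2), $f(r,2)/\mathcal D(\theta)=1/(2\sin^2\frac{3\pi}{2r+2})\ge2$. So Lemma 5.1 and (5.2) give $f(r,3)>2\mathcal D(\theta)>2\mathcal D(\theta')$.

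Any other fixed point has $\delta=\tilde{\mathcal D}(\mu^t)$, where $\mu^t$ is a root lattice weight of $A_{3,N}$. Its labels are all $\le N-3$, since a larger label would give a diagram with at most two boxes, or its complement. So $\mu^t$ lies in the convex hull of the orbits of $3\omega_1$ and $3\omega_2$. Now
$$\tilde{\mathcal D}(3\omega_1)/\tilde{\mathcal D}(\theta)=4\cos(2\pi/\kappa)\cos(3\pi/\kappa)/[3]>1,\qquad \tilde{\mathcal D}(3\omega_2)>\tilde{\mathcal D}(2\omega_2)>\tilde{\mathcal D}(\theta).$$
This proves the claim.

The constituents of $\theta'\otimes\theta'$ have
$$c=0,\ \ N-2,\ \ N,\ \ 2N-2,\ \ 2N,\ \ 2N+4.\tag{5.3}$$
Since $\kappa=N+4$, $\chi_\theta$ is a twist component. Lemma 3.2 now applies with $\beta=\theta'$.

*Let $l=2$.* The orbits in $P(Z)$ are labelled by odd $q\le p\le r+1$, with two orbits for $p=q=r+1$. Here $\theta=(3,3)$ and $\theta'=(3,1)$. The twist is given by $p^2+q^2$ modulo $4\kappa$. By (4.1),
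$$\delta=\langle p\rangle\langle q\rangle,\qquad\text{where }\langle p\rangle=[p]\text{ for }p\le r,\quad\langle r+1\rangle=[r+1]/2 .\tag{5.4}$$
For $r=4$, no other orbit has the twist of $\theta$. For $r=6$, no other orbit has the twist of $\theta'$.

For $r\ge10$, let $\theta'$ be coupled to $(p,q)$, so that $\delta\le2[3]$. Since $\langle n\rangle\ge[3]>2$ for $n\ge3$, we get $q=1$ and $p^2\equiv9\pmod{4\kappa}$. This excludes $p=r+1$. Then $2p/\pi\le[p]<6$ gives $p\le9$, so $p=3$.

Thus for $r=6$ and $r\ge10$, $\theta'$ couples only to its own orbit, and $\theta'\in F$ by (3.1) and (3.2). By (5.3), $\chi_\theta+\chi_{v\theta}$ is a twist component of $\chi_{\theta'}^2$. It equals $2\chi_\theta$ on $P(Z)$, so $\theta\in F$.

**The algebras $E_6$ and $E_7$.** At the lowest levels the twists suffice. Up to $\mathcal S$, the fixed points and corners have the following values of $c$:

| | $\kappa$ | $c(\theta)$ | fixed points and corners |
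|---|---|---|---|
| $E_{6,3}$ | 15 | 12 | 18, 24 |
| $E_{6,6}$ | 18 | 12 | 40, 42, 46, 52, 54 |
| $E_{7,4}$ | 22 | 18 | 30, 38, 42, 48, 54, 56 |

In general, all these weights lie in the convex hull of the real corners and the barycentre of $Z0$. The product formula gives these approximate q-dimensions:
$$E_{6,9}:\quad \tfrac92\omega_2:\ 335,\qquad3\omega_4:\ 2100,\qquad3\omega_1+3\omega_6:\ 2800;$$
$$E_{7,8}:\quad4\omega_1:\ 167,\quad4\omega_2:\ 166,\quad\tfrac83\omega_3:\ 850,\quad2\omega_4:\ 1600,\quad4\omega_7:\ 190,\quad\theta:\ 19.9 .$$
It remains to see how they vary with $k$.

Let $k\xi$ be a corner, and let $\Delta_\xi$ be the system of roots integral on $\xi$. Then $\rho_\xi=\rho-h^\vee\xi$ is a Weyl vector of $\Delta_\xi$, and $(k\xi+\rho)/\kappa=\xi+\rho_\xi/\kappa$. The longest Weyl element of $\Delta_\xi$ negates $\rho_\xi$. So the factors in the numerator of $\mathcal D(k\xi)^2$ coming from roots outside $\Delta_\xi$ are constant or pair off into terms $\sin^2\pi a-\sin^2(\pi t/\kappa)$. These increase with $\kappa$. Since $\gamma\le1$,
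$$\kappa\,\partial_\kappa\log\mathcal D(k\xi)\ \ge\ G(\rho)-\tfrac12|\Delta_\xi| .$$
Also $G(\rho)$ increases with $\kappa$.

For $E_6$ we have $G(\rho)>24$ at $\kappa=18$, and $\frac12|\Delta_\xi|\le16$. So the corner q-dimensions increase with $k$. So does that of the barycentre, because by Lemma 5.1 and symmetry $\mathcal D$ increases with each of $\lambda_0,\lambda_1,\lambda_6$. For $k\ge9$ all of them therefore exceed $3\cdot78>3\mathcal D(\theta)$.

For $E_7$ we have $G(\rho)>42$ at $\kappa=26$, and $\frac12|\Delta_\xi|\le31$. The displayed values settle $k=8$. For $k\ge12$, corners have $\mathcal D>160\,(30/26)^{11}>2\cdot133>2\mathcal D(\theta)$. Finally $\mathcal D(\frac k2\omega_7)\ge\mathcal D(4\omega_7)>2\mathcal D(\theta)$ by Lemma 5.1. ∎

## 6. Fusion coefficient calculations

If $\lambda=\mu+\nu\in P_+$ with $\mu,\nu$ dominant, then $\chi_\mu\chi_\nu$ is $\chi_\lambda$ plus terms lower in the dominance order. So, in proving inductively that the weights of a lattice lie in $F$, we need only treat the *indecomposable* ones.

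**Proposition 6.1.** *In case (A), if $V\sim zV$ then $M$ is standard up to conjugations.*

*Proof.* If $z\notin\langle v\rangle$, comparing twists gives $rk\equiv4\pmod8$. We then replace $M$ by $\frac12MI'[v]$, which only permutes its columns. So assume $V\in F$.

For $i<r$, the product $V\otimes\Lambda^iV$ consists of $\Lambda^{i-1}V$, $\Lambda^{i+1}V$ and one other weight. The value of $c$ on that weight exceeds the value on $\Lambda^{i+1}V$ by $i+1<\kappa$. Hence $\Lambda^iV\in F$ for all $i\le r$.

For $D_r$, the constituents $2\omega_r$ and $2\omega_{r-1}$ of $\Lambda^rV$ are not fixed points. By Lemma 3.1, both lie in $F$ after replacing $M$ by $MC$ if necessary. Now $F$ contains all indecomposable nonspinors, hence all nonspinors. Lemma 3.1(c) gives $M=I[v]$. ∎

**Proposition 6.2.** *In cases (B) and (C), suppose $\theta\in F$. Then up to conjugations $M$ is standard, or is $\frac12(1+\pi)I[Z]$ for $D_{r,4}$ with $r$ even.*

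*Proof.* We first show that, after a conjugation and a modification at level 4, $F$ contains all of $P(Z)$.

**The algebras $E_6$ and $E_7$.** Induct on $c(\lambda)$, treating decomposable weights first. Each nonzero $\lambda\in P(Z)$ is $\nu+\alpha$ with $\nu$ dominant and $\alpha$ a positive root [16]. Every constituent of $\theta\otimes\nu$ has $c<c(\nu)+\kappa$. So the twist component containing $\lambda$ involves only weights with $c\le c(\lambda)$.

The ten indecomposables of $E_7$ have distinct values of $c$, namely $18,28,30,36,42,54,56,58,72,90$. This settles $E_7$.

For $E_6$, the self-conjugate indecomposables have $c=12,18,24,36$. The others are
$$\omega_1+\omega_3,\quad3\omega_1,\quad2\omega_1+\omega_5,\quad\omega_1+2\omega_5,\quad3\omega_5\qquad(c=27,30,38,48,60)$$
and their conjugates. The induction puts the sum of $\omega_1+\omega_3$ and its conjugate in $F$. These are not fixed points, so by Lemma 3.1 each lies in $F$ after a conjugation. The earlier weights are self-conjugate and remain in $F$. For each later weight in the display, take $\nu$ to be its predecessor. This $\nu$ differs by a root from that weight but not from its conjugate. The same holds with everything conjugated, so the induction continues.

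**The algebras $C_r$, and $D_r$ with $r\ge5$.** From $\chi_\theta^2$ we get $\theta'\in F$, so $\chi_V^2\in F$. Here we use ordinary Young diagrams; for $D_r$, a diagram with $r$ rows carries a sign. Induct on $|\lambda|$ and then on dominance.

An even diagram with three or more columns is decomposable. So let $\lambda$ have columns $i\ge j\ge0$. Define $\nu$ by removing:

- two boxes from the first column, if $j=0$;
- two boxes from the second column, if the algebra is $D_r$, $i=r$ and $j\ge2$;
- one box from each column, otherwise.

The constituents of $\chi_V^2\chi_\nu$ not yet known to lie in $F$ arise by adding two boxes to $\nu$. On these, $c$ is a constant plus the sum of the two contents (half that sum for $C_r$). No other diagram gives the same sum as $\lambda$.

The sums lie between $3-2r$ and $5$. They exceed 3 only when the first row has length 4, which for $D_r$ requires $k\ge5$ or $\nu=(2)$. Hence the values of $c$ differ by less than $\kappa$, and the twist isolates the diagram of $\lambda$. If $\nu$ has a sign, $\lambda$ inherits it.

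So $\lambda\in F$, except at the first diagram of $D_r$ with $r$ rows, where $i=r$ and $j\le1$. There we obtain only the sum of its two signed weights $\beta_1,\beta_2$.

**The algebra $D_4$.** The indecomposables are $\theta$, $\omega_1+\omega_3+\omega_4$, and $\beta_1,\beta_2,\beta_3=2\omega_1,2\omega_3,2\omega_4$. The twist components of $\chi_\theta^2$ put the second of these, and $\sum\chi_{\beta_i}$, in $F$.

**Separating the $\beta_i$.** By Lemma 3.1(c), the $\beta_i$ couple only to each other's orbits. Unless $k=4$ and $r$ is even, they are not fixed points. Lemma 3.1(b) then puts each in $F$ after a conjugation.

Let $k=4$ and $r$ be even. If $m=2$, at most one $\beta_i$ is a fixed point on each side. It contributes at most half of (3.1) in the row of a non-fixed $\beta_i$. So two non-fixed $\beta$'s are coupled, and we conclude as before.

If $m=4$, the $\beta_i$ give a block of $M$ with all line sums 2. Such a block is a sum of two permutation matrices, induced by conjugations $\pi,\pi'$. All other orbits in $P(Z)$ are stable under conjugations. Hence $\frac12(\pi+\pi')I[Z]$ is a physical invariant, and so is
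$$M-\tfrac12(\pi+\pi')I[Z]+I[Z].$$
For this last matrix, $\theta$ and all the $\beta_i$ lie in $F$. We continue with it in place of $M$.

**Conclusion.** Now $P(Z)\subset F$, so Lemma 3.1(c) determines the rows indexed by $P(Z)$. In case (B) this gives $M=I[Z]$.

In case (C) with $k$ odd, $P(J_L)=J_LP(Z)$. So $M$ is $I[J_L]$ or $I[J_L]I[J_R]$.

In case (C) with $k$ even, $Z0\subset F$, which forces $J_L=J_R$. The $\chi_\alpha$ with $\alpha\in P(Z)$ separate $Z$-orbits, so coupled weights lie in the same $Z$-orbit. For a spinor $\lambda$, the twists of $\lambda$ and $v\lambda$ are opposite. Hence $M=I[J_L]$. ∎

## 7. Anomalous ranks and levels

When $J_L=J_R=J$, let $\mathcal H$ be the space of $J$-invariant vectors supported on $P(J)$. Let $\mathcal H^\pm$ be its $C$-eigenspaces.

### 7.1. The algebra $C_{4,4}$

Write a weight as the subset $\lambda+\rho$ of $\{1,\dots,8\}$. Up to a character, the modular representation is the fourth exterior power of that of $A_{1,7}$. There $S_{xy}\propto\sin(\pi xy/9)$ and $T_{xx}\propto e^{2\pi ix^2/36}$.

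The plane $P_0=\langle e_3,e_6\rangle$ is $T$-stable, and $SP_0=\langle e_1-e_5+e_7,\ e_2-e_4+e_8\rangle$ is $T^3$-stable. So $P_0$ is stable under $\Gamma_0(3)$. Hence $SL_2(\mathbb Z)$ permutes the four independent planes $P_0$ and $P_j=T^{j-1}SP_0$, $j=1,2,3$. Therefore
$$U=\bigoplus_{i<j}\Lambda^2P_i\wedge\Lambda^2P_j$$
is a six-dimensional subrepresentation.

It is supported on even diagrams, so, being $S$-stable, it lies in $\mathcal H$. The subsets which occur contain both or neither of $3,6$. These form exactly the orbits in (2.2). The six pairs there are the twist classes of the six primitive ninth roots of unity.

Since $U$ is orthogonal to the vacuum, it is orthogonal to the vector of q-dimensions. So it meets each of the six classes in the line orthogonal to that vector. The twist components of $e_3\wedge e_6\wedge(e_1-e_5+e_7)\wedge(e_2-e_4+e_8)$ have coefficients $\pm1$. This gives $\mathcal D(\varphi)=2\mathcal D(\lambda)$ for the first three pairs, and transposition gives it for the others. Thus the $u_\varphi$ span $U$, and $\mathcal E_C$ is a physical invariant.

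By (3.1), any $M$ with $m=2$ agrees on each class with $I[Z]$ or with $\mathcal E_C$. If it agrees with $I[Z]$ at $\theta$ or $\theta'$, then $M=I[Z]$ by Proposition 6.2. Otherwise it agrees with $\mathcal E_C$ on all six classes, because the Galois symmetry $x\mapsto5x$ [4] permutes each row of (2.2) cyclically. Then, as in [6, §7.8], $M-\mathcal E_C+I[Z]$ is a physical invariant with $\theta\in F$. So $M=\mathcal E_C$.

### 7.2. Existence at level 8

The numbers (2.1) are the four outer labels of $\lambda^t$ in $D_{4,N}$. If $N$ and $|\lambda|$ are odd, replace $\lambda^t$ by $v\lambda^t$. Duality then identifies $\mathcal H^+$ with the $C$-invariant vectors supported on the root lattice of $D_{4,N}$, which for even $N$ must also be $Z$-invariant. The twists are conjugated, and $S$ becomes a multiple of the restriction of $\tilde S$.

Let $\tau$ be triality. Then $\frac m2(\tau+\tau^{-1})$ acts on $\mathcal H^+$ and commutes with $S$ and $T$. Extend it by zero. On normalised orbit sums, $\frac12(\tau+\tau^{-1})$ has the blocks
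$$(1),\qquad\begin{pmatrix}0&1/\sqrt2\\1/\sqrt2&1/2\end{pmatrix},\qquad\frac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},$$
according as the four numbers have one, two or three splittings. The corresponding $\langle Z,C\rangle$-orbits have sizes $m$; then $m$ and $m/2$ (but $8$ and $1$ for $aabb$); then $m/2$. Dividing by the square roots of these sizes gives the entries of $\mathcal E[N]$.

### 7.3. Uniqueness at level 8

Let $J_L=J_R=Z$. By (4.1) we may regard $C$-invariant characters of $D_{4,N}$ as functions on $P(Z)$. Write $b_1,b_2,b_3$ for the 8-dimensional characters, $\vartheta$ for the adjoint, and $a_i=b_i^2-\vartheta-1$. Name the others by their dimensions. Then $\chi_{\theta'}=\vartheta$, $\chi_\theta=a_1$ and $\chi_{4\omega_1}=a_2+a_3$. With $A=a_1+a_2+a_3$,
$$\vartheta^2=1+\vartheta+A+300+350,\qquad b_1b_2b_3=1+2\vartheta+A+350,$$
$$a_1^2=1+\vartheta+a_1+300+567_1+294_1,\qquad a_1a_2=a_3+350+840_3 .$$
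The values of $\tilde c$ on $\vartheta,a_i,350,300,567_i,840_i,294_i$ are $6,8,12,14,16,18,20$. Also $\kappa=N+6\ge11$.

First let $N$ be odd, with $M_{VV}=0$. By the proof of Proposition 5.2, the only orbits with $1<\delta\le\mathcal D(V)$ are those of $V$ and of the full box $\varphi$, and both have $\delta=\mathcal D(V)$. By (3.1), they give the block $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ of $M$. So $\chi_V+\chi_\varphi=b_1+b_2+b_3$ lies in $F$, by (3.2). Its square is
$$3+3\vartheta+A+2\sum(b_i+56_i).$$
The squared twists of these terms are determined by $2\tilde c=0,12,16,7,15$ modulo $\kappa$. Since $\kappa$ is odd, $\vartheta\in F$.

For even $N\ge10$, Proposition 5.4 gives $\vartheta\in F$. So now assume $\vartheta\in F$, for any $N$.

From $\vartheta^2$ we get $A,\,350\in F$, hence $b_1b_2b_3\in F$. From $A^2$ we get $\sum840_i\in F$, hence $\sum_{i<j}a_ia_j\in F$. So $F$ contains the ring $F_0$ generated by $\vartheta$, $b_1b_2b_3$ and the symmetric polynomials in the $b_i^2$. The $C$-invariant root lattice characters are spanned over $F_0$ by $1,a_1,a_1^2$.

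Since $A\in F$, $\theta$ couples only to the orbits of $\theta$ and $4\omega_1$, which both have $\delta=\mathcal D(\theta)$. So the row and column of $\theta$ agree with those of $M'$, where $M'=I[Z]$ or $\mathcal E[N]$.

On functions, $M$ acts by $(Mg)(\lambda)=\sum_\mu M_{\lambda\mu}g(\mu)\mathcal D(\mu)/\mathcal D(\lambda)$. This action is $F_0$-linear and preserves twist components, and the same holds for $M'$. The kernel of $M-M'$ therefore contains $F_0$, $a_1$ and $Aa_1$. The twist component of $Aa_1$ with $\tilde c=18$ is $840_2+840_3$ modulo $F_0$. So the kernel contains this sum, and hence $a_1^2$. Thus $M=M'$ on $\mathcal H^+$, and likewise for the transposes. This finishes odd $N$.

Let $N$ be even. If $M'=I[Z]$, apply Proposition 6.2. So let $M'=\mathcal E[N]$. The space $\mathcal H^-$ is spanned by differences of the orbit sums of $\lambda$ and $C\lambda$, where $\lambda$ has type $aa|bb$ or, for even $r$ only, $aa|aa$. For two such weights,
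$$M_{\lambda\mu}+M_{\lambda,C\mu}=2\mathcal E[N]_{\lambda\mu}$$
vanishes unless they have the same splitting, of type $aa|aa$. So $M$ is diagonal on $\mathcal H^-$ and kills the vectors of type $aa|bb$. This finishes odd $r$.

For even $r$, the weight $2\omega_r$ has type $aa|bb$. At a weight $x-\rho$ we have
$$\chi_{2\omega_r}-\chi_{2\omega_{r-1}}=\pm\prod_j2i\sin(2\pi x_j/\kappa),$$
which is nonzero when the weight is tall and not wide. So the $S$-transform of the vector belonging to $2\omega_r$ has all its coordinates in $\mathcal H^-$ nonzero. It is killed by $M$. Hence $M=0$ on $\mathcal H^-$, and $M=\mathcal E[N]$.

### 7.4. The algebra $D_{4,8}$ with $m=4$

The weights in $P(Z)$ are those whose four outer labels have equal parity. They satisfy $c\equiv2\sum(\lambda_i+1)^2\pmod7$, summed over the outer nodes. There are sixteen multisets of such labels. Inspecting them shows that the twist of $2\omega_1$ occurs only on the orbits of $2\omega_j$ $(j=1,3,4)$ and $4\omega_2$. The twist of $\theta$ occurs only on the orbits of $\theta$ and $4\omega_j$ $(j=1,3,4)$.

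If some $2\omega_i$ is coupled to some $2\omega_j$ with $i,j\in\{1,3,4\}$, we conjugate to get $\theta'\in F$ and apply 7.3. Otherwise these three weights couple only to $4\omega_2$, so their rows are equal by (3.1).

By (3.1) and Lemma 5.3(c), the column of $\theta$ is supported on one orbit. This is not $Z\theta$, by Proposition 6.2. So after a conjugation it is the orbit of $4\omega_1$. Now $SM=MS$ gives $\chi_{2\omega_1}(4\omega_1)=\chi_{2\omega_3}(4\omega_1)$, that is, $\chi_{\omega_1}^2=\chi_{\omega_3}^2$ at $4\omega_1$. But there $\chi_{\omega_3}=0$ and $\chi_{\omega_1}=2\cos\frac\pi7+2\cos\frac{2\pi}7$, a contradiction.

### 7.5. The algebra $D_{8,4}$ with $m=4$

Use the labels of (5.4), now as unordered pairs; here $\langle9\rangle=[3]$. The twist classes are:

- $\{(1,1),(7,5)\}$, $\{(5,1),(7,7)\}$ and $\{(7,1),(5,5)\}$;
- $\{(3,p),(9,p)\}$ for $p=1,5,7$, which are the first three pairs in (2.3);
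- $\{(3,3),(9,3),(9,9)_+,(9,9)_-\}$, which indexes (2.4).

The first three classes cannot mix. For the first this is the vacuum condition. For the other two it follows from (3.1) and Lemma 3.1(b), since $[5]\ne[7]^2$ and $[7]\ne[5]^2$.

Duality identifies $\mathcal H^+$ with the conjugate of $\mathrm{Sym}^2W$. Here $W$ is the $A_{1,16}$ representation spanned by the $e_p+e_{18-p}$, $p$ odd. The vector $u=e_3+e_{15}-e_9$ spans an invariant line, which is the source of the $\mathcal E_7$ invariant. Its complement $W_4$ is generated by the vacuum orbit. So
$$\mathcal H=\mathrm{Sym}^2W_4\ \oplus\ W_4u\ \oplus\ \mathbb Cu^2\ \oplus\ \mathcal H^- .$$
The last two summands are lines with the same twist, so they carry the same character of $SL_2(\mathbb Z)$.

By (3.1), $M$ and $M^T$ act as 4 on $\mathrm{Sym}^2W_4$. On $\{(3,1),(9,1)\}$ the block is $\left(\begin{smallmatrix}2-j&j\\ j&4-j\end{smallmatrix}\right)$ with $j\in\{0,1,2\}$. So $M$ and $M^T$ act as $4-3j$ on a generator of $W_4u$, hence on all of it. Conversely, these conditions imply that $M$ commutes with $S$ and $T$.

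They fix the blocks for $p=5,7$, and in the last class they read as follows. The rows $(3,3)$, $(9,3)$ and $(9,9)_\pm$ have sums $1$, $4$ and $2$. If each entry is weighted by the number of nines in its column label, the sums become $j$, $4+j$ and $4-j$. The same holds for columns.

For $j=0$, $\theta$ is coupled to itself and Proposition 6.2 applies. For $j=1$, each row and column $(9,9)_\pm$ contains one $(9,3)$ and one $(9,9)$. This gives $\mathcal E_1$ and $C\mathcal E_1$. For $j=2$, exactly one of these two rows contains $(3,3)$ and one $(9,9)$, while the other contains $(9,3)$ twice. The same is true for columns. This gives the four matrices $C^a\mathcal E_2C^b$.

### 7.6. Case (C)

For odd $k$ there are no fixed points or corners. So Lemma 3.2 and Proposition 6.2 apply.

Let $k$ be even, so that $Z$ is isotropic. The physical invariant $M'=\frac12MI[Z]$ has vacuum row $Z0$. Its vacuum column has total q-dimension 4 and contains $J_L0$, so it consists of simple currents by (5.1). Thus $M'$ falls under case (B), which is now complete. Comparing (3.1) for $M$ and $M'$ shows that $M$ couples $P(Z)$ only to $P(Z)$.

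If $M'_{\theta\theta}\ne0$, then $\theta\sim z\theta$ for $M$, and Lemma 3.2 and Proposition 6.2 apply. Otherwise the weights coupled to $\theta$ lie in the $Z$-orbit of $4\omega_1$ (for $k=8$), or of $\omega_3+\omega_5$, $2\omega_7$ or $2\omega_8$ (for $D_{8,4}$). Their q-dimensions are $2\mathcal D(\theta)$, except that $\mathcal D(\omega_3+\omega_5)=4\mathcal D(\theta)$.

By (3.1), the partners of $\theta$ on both sides must be fixed points of q-dimension $2\mathcal D(\theta)$. The weight $4\omega_1$ is fixed only by $v$, and $J_L,J_R$ are not both $\langle v\rangle$. So the algebra is $D_{8,4}$, and after conjugations $M'=\mathcal E_2$ and $J_L=J_R=\langle s\rangle$.

We next show that $\mathcal E_s$ is a physical invariant. Put $u=u_{2\omega_8}$ and $u'=u_{\omega_4+\omega_8}$. The span of its eight vectors $u_\varphi$ is $U^0\oplus U^1$, where $U^1=\langle u-vu,\,u',\,vu'\rangle$ and $U^0$ is the image of $I[Z]-\mathcal E_2$. So $U^0$ is invariant, and we must check $U^1$.

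The vector $S(u-vu)$ is supported on the spinors in $P(s)$. For such a $\mu$, the eigenvalues of $V$ are the roots of $t^{18}=-1$ other than $e^{\pm i\phi}$, where $\phi=\pi b/18$ with $b$ odd. There are two weights $\mu,v\mu$ for each $b$. The product formula gives $\mathcal D(\mu)\propto\sin\phi$. Expanding $(1+t^{18})/(1+2t\cos\phi+t^2)$ gives $\chi_{\Lambda^jV}(\mu)=\sin((j+1)\phi)/\sin\phi$ for even $j$. Also $\chi_{2\omega_7}(\mu)=0$, since $s'$ fixes $2\omega_7$. Therefore
$$(S(u-vu))_\mu\ \propto\ 2\sin3\phi-\sin9\phi ,$$
which is $3$ for $b=3,15$, is $-3$ for $b=9$, and vanishes otherwise.

The weights $\omega_1+\omega_7$ and $\omega_4+\omega_8$ have $b=15$ and $9$. They have equal twists, with $c=23$ and $41$. So $S(u-vu)\propto u'+vu'$, and this is a $T^2$-eigenvector. Hence the line through $u-vu$ is stable under $\Gamma_0(2)$. Its three translates span $U^1$, which is therefore invariant.

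Finally we show that $M=\mathcal E_s$. The matrix $M$ preserves the spinor grading, so it also commutes with $v$. On $v$-invariant nonspinors it equals $\frac12\mathcal E_2$, as does $\mathcal E_s$. The other three sectors are permuted transitively by $SL_2(\mathbb Z)$, so it suffices to consider $v$-invariant spinors.

This sector has a basis indexed by $b=1,3,5,7,9$. The $T^2$-eigenvalue depends on $b^2$ modulo 72, so only $b=3$ and $b=9$ share one. By (3.1), $M$ and $M^T$ act as 2 on the orthogonal complement of $u'+vu'$ in this sector. So $M-\mathcal E_s$ is a multiple of the projection onto $U^1$. Both matrices vanish at $(\theta,\theta)$ and the projection does not. Hence $M=\mathcal E_s$, and Theorem 2.1 is proved. ∎

## 8. Conclusion

The physical invariants of rational index are now known for every simple affine algebra. Outside type $A$ and the orthogonal algebras at level 2, the non-standard ones with $m>1$ form two infinite families, at levels 4 and 8, and occur otherwise only for $C_{4,4}$, $C_{8,2}$, $C_{16,1}$ and $D_{8,4}$. The only numerical input is the short list of trigonometric values in section 5, each used with a wide margin.

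We have not classified the invariants of irrational index, which include those coming from most conformal embeddings. Nor have we decided which matrices on the list are partition functions of conformal field theories.
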